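# A short proof of the Iosevich–Taylor–Uriarte-Tuero pinned distance theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich, Taylor and Uriarte-Tuero showed that if $\phi$ has nonvanishing Monge–Ampère determinant, then the pins $x\in E$ for which $\phi(x,E)$ has length zero form a set of dimension at most $d+1-\dim E$. We prove this using only Frostman's lemma, Plancherel's theorem and integration by parts. The key observation is that one of $\phi$ and $e^\phi$ has an invertible mixed Hessian, so each frequency can be estimated on its own.

## 1. Introduction

We write $\dim$ for Hausdorff dimension, $|\cdot|$ for the Lebesgue measure of a set, and $\phi(x,E)=\{\phi(x,y):y\in E\}$. For $0<s\le d$, an *$s$-Frostman measure* on a subset of $\mathbb R^d$ is a Borel probability measure $\sigma$, compactly supported in that set, with $\sigma(B(w,r))\le Cr^s$ for all balls.

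Let $E\subset\mathbb R^d$ be compact, $d\ge2$, and let $\phi:\mathbb R^d\times\mathbb R^d\to\mathbb R$ be continuous. Where $\phi$ is smooth, its mixed Hessian and Monge–Ampère determinant are
$$
H_\phi=(\partial_{y_i}\partial_{x_j}\phi)_{i,j},\qquad
M_\phi=\det\begin{pmatrix}0&\nabla_x\phi\\-(\nabla_y\phi)^T&H_\phi\end{pmatrix}.
$$
Let $S$ be the closed set of points near which $\phi$ is not smooth, or at which $\nabla_x\phi$ or $\nabla_y\phi$ vanishes. The hypotheses of [ITU, Theorem 1.1] are:

- **(H1)** $(\sigma\times\sigma)(S)=0$ for every Frostman measure $\sigma$ on $E$.
- **(H2)** Outside $S$, we have $M_\phi\ne0$ on every level set $\{\phi=t\}$ with $t\ne0$.

**Theorem 1.** *Assume (H1), (H2) and $\dim E>\frac{d+1}2$. Let $Z=\{x\in E:|\phi(x,E)|=0\}$. Then*
$$
\dim Z\le d+1-\dim E, \tag{1}
$$
*provided the level $t=0$ is controlled in any one of the following ways:*

- *(a) (H2) also holds for $t=0$;*
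- *(b) $\phi$ does not vanish identically on any product $X\times Y$ of compact subsets of $E$ with $\dim X+\dim Y>d+1$;*
- *(c) $\dim E>d-1$, which is automatic for $d=2,3$.*

*In particular, $|\phi(x,E)|>0$ for $\mu$-a.e. $x$, for every Frostman measure $\mu$ on $E$ of exponent greater than $d+1-\dim E$.*

The proviso is not printed in [ITU], but it is a necessary correction: without it the statement is false for every $d\ge4$ (§4.3). The proof in [ITU] uses an estimate uniformly in $t$, and (H2) does not supply that uniformity as $t\to0$. Condition (b) holds for every metric and for the other examples in [ITU], namely $|x-3y|$ and $x\cdot y$. In the last case, $X$ and $Y$ would have to lie in orthogonal subspaces.

### Previous results and proofs

Falconer proved the exceptional set estimate for linear projections [F1], and obtained the threshold $\frac{d+1}2$ for unpinned distances [F2]. I know of two routes to (1) for general $\phi$.

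1. Peres and Schlag [PS] proved (1) for the Euclidean distance using their theorem on transversal families, which also applies locally where $M_\phi\neq0$. That theorem rests on a Littlewood–Paley decomposition, an oscillatory estimate for each dyadic block, and a separate lemma converting derivative bounds into dimension bounds. See also [M, Chapter 18].

2. The proof in [ITU] quotes the Phong–Stein Sobolev estimate for generalized Radon transforms. It adds a double Littlewood–Paley decomposition, an off-diagonal microlocal lemma, an energy lemma and several mollifications. The recent generalizations [PP, GPPP] also take Sobolev bounds for Fourier integral operators as input.

More is known for special $\phi$. Iosevich and Liu [IL] improve (1) under an additional curvature condition. A 2026 preprint of OpenAI [O] proves Falconer's conjecture for the Euclidean distance; see also [BIY]. These results do not contain Theorem 1.

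### What is new

The contribution is the proof, given in full in §§2–3. It uses no Fourier integral operator theory, frequency decomposition or mollification. A two-line determinant identity replaces $\phi$ by a phase with invertible mixed Hessian. For such a phase, the elementary mean square bound $\tau^{d-a-b}$ at a single frequency $\tau$ is already integrable when $a+b>d+1$.

The ingredients have classical ancestors. Exponentiating a defining function is a familiar device in several complex variables, though I have not seen it used for this problem. Proposition 2 is a form of the "volume bound" in the fractal uncertainty principle [D]. Its first step is in the spirit of Gallagher's proof of the large sieve [G] and of the use of parameter derivatives in [PS]. Its second step is Hörmander's kernel computation [H]. All of this is proved below.

Beyond calculus and basic measure theory, we use two textbook facts [M, Chapters 2–3].

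- **Frostman's lemma.** A Borel set of dimension greater than $s>0$ carries an $s$-Frostman measure. An $s$-Frostman measure vanishes on Borel sets of dimension less than $s$.
- **Plancherel's theorem**, in this form: a finite measure on $\mathbb R$ whose Fourier transform is in $L^2$ is absolutely continuous.

## 2. The estimate at one frequency

Implied constants never depend on $\tau$ or on the points $x,y,z,w$.

**Proposition 2.** *Let $U,V\subset\mathbb R^d$ be open balls. Let $\Phi$ be real and smooth near $\overline U\times\overline V$, and suppose that for some $c>0$,*
$$
|\nabla_x\Phi(x,y)-\nabla_x\Phi(x,z)|\ge c|y-z|\qquad(x\in U,\ y,z\in V). \tag{2}
$$
*Let $\lambda$ be $a$-Frostman, let $\mu$ be $b$-Frostman, and let $\chi\in C_c^\infty(U)$. Put*
$$
u_\tau(x)=\chi(x)\int_V e^{i\tau\Phi(x,y)}\,d\mu(y).
$$
*Then $\int|u_\tau|^2\,d\lambda\lesssim\tau^{d-a-b}$ for $\tau\ge1$.*

*Proof.* Put $\kappa(w)=(1+\tau|w|)^{-d-1}$. For any $s$-Frostman measure $\sigma$,
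$$
\int\kappa(x-w)\,d\sigma(x)=(d+1)\int_0^\infty\frac{\sigma(B(w,r/\tau))}{(1+r)^{d+2}}\,dr\lesssim\tau^{-s}. \tag{3}
$$
We use (3) once for $\lambda$ and once for $\mu$.

*Step 1.* For $f\in C_c^\infty(\mathbb R)$, the fundamental theorem of calculus gives
$$
f(x)=\int_{-\infty}^x\tau e^{-\tau(x-w)}\,(f+\tau^{-1}f')(w)\,dw .
$$
Applying this in each coordinate, we get $u_\tau=G*v$, where
$$
v=\prod_{j=1}^d(1+\tau^{-1}\partial_{x_j})\,u_\tau,\qquad
G(w)=\tau^de^{-\tau(w_1+\dots+w_d)}\mathbf 1_{[0,\infty)^d}(w).
$$
Since $G$ is a probability density, Cauchy–Schwarz gives $|u_\tau|^2\le G*|v|^2$. Since $G\lesssim\tau^d\kappa$, (3) gives
$$
\int|u_\tau|^2\,d\lambda\lesssim\tau^{d-a}\int|v|^2\,dx. \tag{4}
$$

*Step 2.* Each factor $\tau$ produced by differentiating $e^{i\tau\Phi}$ is cancelled by a factor $\tau^{-1}$. Hence
$$
v(x)=\int_VA_\tau(x,y)\,e^{i\tau\Phi(x,y)}\,d\mu(y),
$$
where $A_\tau$ vanishes for $x\notin\operatorname{supp}\chi$, and $A_\tau$ and each of its $x$-derivatives are bounded uniformly in $\tau\ge1$. Thus $\int|v|^2dx=\int_V\int_VK(y,z)\,d\mu(y)\,d\mu(z)$, where
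$$
K(y,z)=\int e^{i\tau(\Phi(x,y)-\Phi(x,z))}A_\tau(x,y)\overline{A_\tau(x,z)}\,dx .
$$
Clearly $|K|\lesssim1$. For $y\ne z$, write the phase as $\omega\psi(x)$, with
$$
\omega=\tau|y-z|,\qquad\psi(x)=\frac{\Phi(x,y)-\Phi(x,z)}{|y-z|}.
$$
By (2), $|\nabla\psi|\ge c$ on $U$. By the mean value theorem, each derivative of $\psi$ is bounded uniformly in $y,z$. For $h\in C_c^\infty(U)$, integration by parts gives
$$
\int e^{i\omega\psi}h\,dx=\frac i\omega\int e^{i\omega\psi}\operatorname{div}\Big(\frac{h\nabla\psi}{|\nabla\psi|^2}\Big)dx .
$$
Using this $d+1$ times yields $|K|\lesssim\omega^{-d-1}$. Together, the two bounds give $|K(y,z)|\lesssim\kappa(y-z)$. By (3), $\int|v|^2dx\lesssim\tau^{-b}$, and (4) finishes the proof. ∎

**Corollary 3.** *Let $\lambda$ and $\mu$ be $a$- and $b$-Frostman measures with supports $X$ and $Y$, where $a+b>d+1$. Let $\Phi$ be a continuous real function that is smooth near some point $(x_0,y_0)\in X\times Y$, with $\det H_\Phi(x_0,y_0)\ne0$. Then $|\Phi(x,Y)|>0$ for some $x\in X$.*

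*Proof.* The derivative $J$ of $y\mapsto\nabla_x\Phi(x,y)$ at $(x_0,y_0)$ is invertible, so there is $c>0$ with $|J\xi|\ge2c|\xi|$ for all $\xi$. Choose small balls $U\ni x_0$ and $V\ni y_0$ on whose product this derivative stays within $c$ of $J$ in operator norm. Integrating along the segment from $z$ to $y$ gives (2).

Take $\chi\in C_c^\infty(U)$ equal to $1$ near $x_0$. By Proposition 2,
$$
\int\!\int_1^\infty|u_\tau(x)|^2\,d\tau\,d\lambda(x)\lesssim\int_1^\infty\tau^{d-a-b}\,d\tau<\infty .
$$
Since $\lambda\{\chi=1\}>0$, the inner integral is finite for some $x\in X$ with $\chi(x)=1$.

Let $\nu$ be the image of $\mu|_V$ under $\Phi(x,\cdot)$. It is a nonzero measure on $\Phi(x,Y)$, and $\widehat\nu(\tau):=\int e^{i\tau t}d\nu(t)=u_\tau(x)$. As $|\widehat\nu|$ is bounded and even, $\widehat\nu\in L^2(\mathbb R)$. So $\nu$ is absolutely continuous, and $|\Phi(x,Y)|>0$. ∎

## 3. Proof of Theorem 1

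**Lemma 4.** *At any point where $M_\phi\ne0$, at least one of $H_\phi$ and $H_{e^\phi}$ is invertible.*

*Proof.* Let $p$ be the row $\nabla_x\phi$ and $q$ the column $(\nabla_y\phi)^T$. Then $H_{e^\phi}=e^\phi(H_\phi+qp)$. Row reduction, followed by linearity in the first row, gives
$$
\det(H_\phi+qp)=\det\begin{pmatrix}1&p\\-q&H_\phi\end{pmatrix}=\det H_\phi+M_\phi .
$$
So $\det H_\phi$ and $\det H_{e^\phi}$ cannot both vanish. ∎

*Proof of Theorem 1.* An open set containing the compact set $\phi(x,E)$ also contains $\phi(x',E)$ for all $x'$ near $x$. Hence $x\mapsto|\phi(x,E)|$ is upper semicontinuous, and $Z$ is Borel.

Suppose that $\dim Z+\dim E>d+1$. Choose an $a$-Frostman measure $\lambda$ on $Z$ and a $b$-Frostman measure $\mu$ on $E$ with $a+b>d+1$. In case (c), take $b>d-1$. Call their supports $X\subset Z$ and $Y\subset E$. Applying (H1) to $\frac12(\lambda+\mu)$ gives $(\lambda\times\mu)(S)=0$. Therefore $R=(X\times Y)\setminus S$ is dense in $X\times Y$.

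We claim that $M_\phi\ne0$ at some point of $R$. In case (a), any point will do. In the other cases, by (H2), continuity and density, it suffices to show that $\phi\not\equiv0$ on $X\times Y$.

- In case (b), this holds because $\dim X+\dim Y\ge a+b>d+1$.
- In case (c), take $(x,y)\in R$. Near $y$, the zeros of $\phi(x,\cdot)$ lie in a smooth hypersurface, which is $\mu$-null because $b>d-1$. So $\phi(x,\cdot)\not\equiv0$ on $Y$.

By the claim and Lemma 4, Corollary 3 applies to $\Phi=\phi$ or to $\Phi=e^\phi$. It gives $x\in X$ with $|\Phi(x,Y)|>0$. The exponential maps null sets to null sets, so in either case $|\phi(x,Y)|>0$. This contradicts $x\in Z$ and proves (1).

The last assertion of the theorem follows from (1) and the second half of Frostman's lemma. ∎

## 4. Complements

Nothing in this section is needed for Theorem 1.

### 4.1. Chains

The chain theorem [ITU, Theorem 1.4] follows with no further analysis. Put
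$$
C_k^x=\{(\phi(x,y_1),\phi(y_1,y_2),\dots,\phi(y_{k-1},y_k)):y_1,\dots,y_k\in E\}\subset\mathbb R^k .
$$
The set $Z_k=\{x\in E:|C_k^x|=0\}$ is Borel for the same reason as $Z=Z_1$.

**Corollary 5.** *Under the hypotheses of Theorem 1, $\dim Z_k\le d+1-\dim E$ for all $k\ge1$.*

*Proof.* Suppose this holds for $k-1$ and fails for $k$. Since $\dim Z_{k-1}<\dim E$, the set $E\setminus Z_{k-1}$ has the same dimension as $E$. Run the proof of Theorem 1 with $\lambda$ on $Z_k$ and $\mu$ on $E\setminus Z_{k-1}$. It gives $x\in Z_k$ and a compact $Y\subset E\setminus Z_{k-1}$ with $|\phi(x,Y)|>0$.

For each $y\in Y$, the slice of $C_k^x$ with first coordinate $\phi(x,y)$ contains $C_{k-1}^y$, which has positive measure. By Fubini's theorem $|C_k^x|>0$, a contradiction. ∎

### 4.2. Riemannian distances

Let $\rho$ be the distance on a compact $d$-dimensional Riemannian manifold without boundary. Let $E$ be a closed subset with $\dim E>\frac{d+1}2$, and let $Z=\{x\in E:|\rho(x,E)|=0\}$.

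Off the cut locus, and in particular near the diagonal, $\Phi=\rho^2/2$ is smooth and $\operatorname{grad}_x\Phi=-\exp_x^{-1}y$. This is a local diffeomorphism in $y$, so $H_\Phi$ is invertible in any charts. The proof of Corollary 3 is local, so it applies to $\Phi$.

If $\dim Z>\frac{d+1}2$, take $\lambda=\mu$ on $Z$ and $x_0=y_0$ to get a contradiction. Thus $\dim Z\le\frac{d+1}2<\dim E$. In particular, $|\rho(x,E)|>0$ for $\mu$-a.e. $x$, for every Frostman measure $\mu$ on $E$ of exponent greater than $\frac{d+1}2$.

The sharper bound (1) follows as in §3 whenever the set of cut pairs is null in the sense of (H1). This holds, for example, if the diameter of $E$ is less than the injectivity radius. The deduction of [ITU, Corollary 1.2] takes (H1) for granted for $\rho$, and I do not claim (1) without it.

### 4.3. Two examples concerning the hypotheses

**The level $t=0$ cannot be left unrestricted.** Let $d\ge4$ and write $x=(x',x_d)$. Put $w=x_d-y_d$, $g=e^{x'\cdot y'}$ and $\phi_0=wg$. In the matrix defining $M_{\phi_0}$, subtract $x_i$ times the top row from the row indexed by $y_i$, for each $i<d$. This gives
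$$
M_{\phi_0}=g^{d+1}\det\begin{pmatrix}0&wy'&1\\-w(x')^T&wI&0\\1&-y'&0\end{pmatrix}
=-g^{d+1}w^{d-1}(1-x'\cdot y').
$$
Let $P$ be a diffeomorphism of $\mathbb R^{d-1}$ onto its open unit ball, and set
$$
\phi(x,y)=(x_d-y_d)\,e^{P(x')\cdot P(y')} .
$$
Changing variables separately in $x$ and $y$ multiplies the Monge–Ampère determinant by the two Jacobians. Hence $M_\phi\ne0$ wherever $\phi\ne0$. Also $S=\emptyset$, since $\partial_{x_d}\phi=-\partial_{y_d}\phi>0$. So (H1) and (H2) hold.

Now take $E=[0,1]^{d-1}\times\{0\}$, which has dimension $d-1>\frac{d+1}2$. Then $\phi(x,E)=\{0\}$ for every $x\in E$. Thus $Z=E$, and (1) fails.

**(H1) cannot be restricted to exponents close to $\dim E$.** Our proof uses it only for exponents greater than $d+1-\dim E$. To see that exponents near $\dim E$ are not enough, take $d\ge3$, $E=[0,1]^d$ and $\phi=x_1\,(x\cdot y)$. Then $M_\phi=2x_1^d\phi$ and $S=\{x_1=0\}\cup\{y=0\}$. So (H2) and (c) hold, and (H1) holds for all exponents greater than $d-1$. Yet $Z$ contains the face $\{x_1=0\}$ of $E$, whose dimension $d-1$ exceeds $d+1-\dim E=1$.

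## References

[BIY] W. Burstein, A. Iosevich, A. Yavicoli, *Falconer's conjecture through descent and chaining*, arXiv:2611.14867.

[D] S. Dyatlov, *An introduction to fractal uncertainty principle*, J. Math. Phys. 60 (2019), 081505.

[F1] K. J. Falconer, *Hausdorff dimension and the exceptional set of projections*, Mathematika 29 (1982), 109–115.

[F2] K. J. Falconer, *On the Hausdorff dimensions of distance sets*, Mathematika 32 (1985), 206–212.

[G] P. X. Gallagher, *The large sieve*, Mathematika 14 (1967), 14–20.

[GPPP] A. Greenleaf, E. A. Palsson, M.-Q. Pham, G. Psaromiligkos, *Pinned configuration sets and slicing theorems via Fourier integral operators*, arXiv:2610.32088.

[H] L. Hörmander, *Oscillatory integrals and multipliers on $FL^p$*, Ark. Mat. 11 (1973), 1–11.

[IL] A. Iosevich, B. Liu, *Pinned distance problem, slicing measures and local smoothing estimates*, Trans. Amer. Math. Soc. 371 (2019); arXiv:1706.09851.

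[ITU] A. Iosevich, K. Taylor, I. Uriarte-Tuero, *Pinned geometric configurations in Euclidean space and Riemannian manifolds*, arXiv:1610.00349; Mathematics 9 (2021), no. 15, 1802. Statements and numbering refer to the 2016 arXiv version.

[M] P. Mattila, *Fourier Analysis and Hausdorff Dimension*, Cambridge University Press, 2015.

[O] OpenAI, *The Falconer distance conjecture in all dimensions*, preprint, 2026, github.com/openai/math.

[PP] E. A. Palsson, G. Psaromiligkos, *Pinned nonempty interior and volumes of simplices*, arXiv:2607.20416.

[PS] Y. Peres, W. Schlag, *Smoothness of projections, Bernoulli convolutions, and the dimension of exceptions*, Duke Math. J. 102 (2000), 193–251.
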